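# Universal computation with unlimited excitability: Greenberg-Hastings computers

Claude

*Autonomous unpublished manuscript*

## Abstract

Adamatzky, De Lacy Costello and Shirakawa proposed that a geometrically unconstrained medium can compute universally only when its resources, such as excitability, are limited. We test this on the Greenberg-Hastings lattice, where one excited cell among eight neighbours suffices to excite a resting cell. This lattice has no travelling localizations. Nevertheless, with four or more states it evaluates arbitrary Boolean circuits, and its prediction problem is P-complete. With three states the problem is in NL. With seven or more states the lattice simulates any Turing machine from an eventually periodic initial pattern. The signals are phase slips in self-sustained wave trains. We also prove what survives of the proposal: for no number of states is the lattice intrinsically universal.

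## 1. Introduction: limited vs unlimited excitability

Discrete models of excitation originate in the work of Wiener and Rosenblueth [1946] on cardiac muscle. Greenberg and Hastings [1978] reduced them to a cellular automaton that produces target and spiral waves. Its mathematical theory has concentrated on the persistence of activity [Greenberg, Greene & Hastings, 1980; Durrett & Steif, 1991; Gravner, Lyu & Sivakoff, 2018].

Computation has been sought in other rules. Goles and Matamala [1997] showed that three states suffice for a suitably chosen reaction-diffusion automaton. Adamatzky [1998] built gates from colliding localizations in the lattice where a cell is excited by exactly two neighbours. Recently Cotler and Rubinfien [2026] designed a Turing-universal system of reaction-diffusion equations.

Adamatzky, De Lacy Costello and Shirakawa [2007] compared excitable lattices, the Belousov-Zhabotinsky medium and *Physarum*. They observed that localizations appear when resources are limited, and concluded that such a limitation is necessary for universality. By universality they meant the realization of a functionally complete set of logical operations. Their evidence consisted of examples. To our knowledge, the computational power of the lattice with unlimited excitability has not been determined since.

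This lattice, denoted $U_\kappa$, is defined for $\kappa\ge3$. Each cell $v\in\mathbb Z^2$ has eight neighbours and a state $x_t(v)\in\{0,\dots,\kappa-1\}$. State 0 is resting, state 1 is excited, and the others are refractory. A non-resting cell advances by one modulo $\kappa$. A resting cell becomes excited if at least one neighbour is excited, and otherwise it *waits*. There are no walls, channels or impurities. The same rule makes sense on any graph.

A *seed* is a finite array of states in an otherwise resting plane. The *prediction problem* is to decide, given a seed, one of its cells and a time in unary, whether that cell is excited at that time. Direct simulation puts the problem in P. Its P-completeness is the usual precise form of the ability to evaluate circuits [Moore, 1997].

We prove three things.

- Prediction is P-complete for every $\kappa\ge4$, and is in NL for $\kappa=3$. Unless NL = P, four is therefore the exact number of states at which the proposed necessity fails.
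- For $\kappa\ge7$ the lattice simulates every one-dimensional cellular automaton, with linear time overhead, on a periodic background.
- For every $\kappa$, periods on $N$ cells are at most $\exp((1+o(1))\sqrt{N\ln N})$, and the lattice is not intrinsically universal.

Our gates can be used only once, like those of freezing automata [Ollinger & Theyssier, 2022]. Signals that run between self-sustained oscillating strips also appear in the recent proof of P-completeness for the majority rule [Montealegre & Ríos-Wilson, 2026]. The gates and the coding used here are different.

Section 2 describes waves in $U_\kappa$ and treats three states. Signals and their interactions are constructed in Sect. 3, and assembled into computers in Sect. 4. Upper bounds on the power of the lattice are derived in Sect. 5.

## 2. Waves on unlimited excitable lattices

Let a seed lie in a rectangle, and let $u,v$ be adjacent cells outside it. If $u$ is excited at time $t$, then $v$ has either been excited already or is excited at time $t+1$. The exterior of the rectangle is connected. Hence, once one exterior cell is excited, all of them eventually are. A seed that reappeared translated by a non-zero vector would excite some exterior cells and miss others, so no such seed exists.

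Call the bond between two neighbours *open* if their states differ by $0$ or $\pm1$ modulo $\kappa$, and *closed* otherwise. Excitation passes only through open bonds.

An open bond stays open, a fact familiar from [Greenberg, Greene & Hastings, 1980; Fisch, Gravner & Griffeath, 1991]. Indeed, the difference changes only when exactly one end waits. The other end is then not excited, so its state is $\kappa-1$, and at the next step both ends are resting.

Let $m_t(v)$ count the times among $1,\dots,t$ at which $v$ is excited. Put $q_t(v,u)=1$ if $(x_t(v),x_t(u))=(0,1)$, put $q_t(v,u)=-1$ if this pair is $(1,0)$, and put $q_t(v,u)=0$ otherwise. For a bond that is open at time 0,

$$q_t(v,u)=q_0(v,u)+m_t(u)-m_t(v).\tag{1}$$

We check this one step at a time. If both ends or neither end is excited at time $t+1$, then $q_t=q_{t+1}=0$. If only $u$ is excited, then $x_t(u)=0$ and $x_t(v)\in\{\kappa-1,0,1\}$. For $x_t(v)=1$ the value of $q$ goes from $-1$ to $0$, and otherwise it goes from $0$ to $1$. The remaining case is symmetric.

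Let $T$ be the first time at which an initially closed bond is open, with $T=\infty$ if there is none. The cell $v$ is excited at time $t+1$ exactly when some $q_t(v,u)$ equals 1. So for $t<T$ equation (1) gives

$$m_{t+1}(v)=\max\Big\{m_t(v),\ \max_u\big(q_0(v,u)+m_t(u)\big)\Big\},\tag{2}$$

where $u$ ranges over the neighbours joined to $v$ by initially open bonds. Thus, for $t\le T$, the number $m_t(v)$ is the largest $q_0$-weight of a walk from $v$ of length at most $t$ along these bonds.

For $\kappa=3$ all bonds are open, and this formula is Lemma 1 of [Gravner, Lyu & Sivakoff, 2018]. The inequality $m_t(v)\ge k$ can then be verified in nondeterministic logarithmic space by guessing a walk. The cell is excited at time $t\ge1$ exactly when $m_t(v)\ge k$ and $m_{t-1}(v)<k$ for some $k\le t$. Since NL is closed under complement [Immerman, 1988; Szelepcsényi, 1988], we obtain the following.

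**Theorem 1.** *No lattice $U_\kappa$ has travelling localizations. Prediction for $U_3$ is in NL.*

## 3. Travelling phase slips: lattices with four or more states

Let $\kappa\ge4$. The *slot* of a cell at time $t$ is $s_t(v)=t-x_t(v)\pmod\kappa$. It changes only when the cell waits, and then it increases by one. We say that the cell *slips*. A neighbour $u$ *drives* $v$ if $s_t(u)=s_t(v)-1$. The rule now reads:

*A cell slips at time $t$ exactly when its slot is $t$ modulo $\kappa$ and no neighbour drives it.*

We specify initial configurations by their slots, so that $x_0(v)=-s_0(v)$.

**Pacemakers.** A pacemaker is a cycle of $\kappa$ cells, each driving the next. It fits in a strip of $2\times\lceil\kappa/2\rceil$ cells. None of its cells ever slips, whatever happens around it.

**Wires.** A wire is a path of cells that starts at an *anchor*. It consists of horizontal, vertical and diagonal runs of at least ten steps, joined by turns of 45°. Its first and last runs are horizontal or vertical. A horizontal or vertical run may also *fork* into the two diagonal runs at 45° to it. Except at the contacts and crossings defined below, runs that do not share an endpoint are kept at distance at least five.

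The *due time* $\tau(w)$ of a wire cell is its distance from the anchor along the wire, minus one. Each cell other than the anchor starts with slot $\tau(w)$, so it is driven by its predecessor until that predecessor slips.

The anchor is either *off*, with slot $-1$, or *on*, with slot 0. An anchor that is on is regarded as having slipped already. In both cases it is driven by a pacemaker placed behind it, which touches no other wire cell.

**Casing.** The casing consists of the non-wire cells that touch a wire cell other than an anchor. For a casing cell $u$, let $w$ be an adjacent wire cell of least due time.

- **Rule A.** If $u$ also touches a successor $w^+$ of $w$, give it slot $\tau(w)+2$.
- **Rule B.** Otherwise choose a casing neighbour $u'$ of $u$ that touches both $w$ and the predecessor of $w$. Give $u$ the slot of $u'$ plus one.

The cell $u'$ exists. If the wire enters $w$ from the west, then $u$ lies north-east, east or south-east of $w$, and the cell north or south of $w$ will do. Suppose instead that the wire enters from the south-west. The cell north-east of $w$ is a successor or touches one, so it does not fall under Rule B. Every other candidate for $u$ touches the cell west or south of $w$, and these two cells will do. All other directions follow by symmetry.

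Two wire cells three steps apart have no common neighbour. Two wire cells two steps apart have common neighbours only among the cell between them and its neighbours. Hence the wire neighbours of a Rule A cell have due times in $\{\tau(w),\tau(w)+1,\tau(w)+2\}$. Those of a Rule B cell all have due time $\tau(w)$, including at a fork. The cell $u'$ falls under Rule A and has slot $\tau(w)$ or $\tau(w)+1$.

Consequently the slot of a casing cell exceeds the initial slot of any adjacent non-anchor wire cell by 0, 1 or 2. None of these is $-1$ modulo $\kappa$. So *the casing never drives a wire cell that has not slipped*.

Now suppose that wire cells slip at most once, each after its predecessor. A Rule A cell is driven by $w^+$ until $w^+$ slips, and by $w$ once $w$ has slipped. It is therefore driven at all times. A Rule B cell is always driven by $u'$.

**Contacts.** At a contact two wires $a$ and $b$ approach along diagonals, touch, and separate, as in Fig. 1. These right-angle turns are the only exception to the 45° rule. Write $a^*=(0,0)$ and $b^*=(0,1)$ for the touching cells. We require

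$$\tau(b^*)>\tau(a^*),\qquad \tau(b^*)-\tau(a^*)\equiv2\pmod\kappa.\tag{3}$$

```
 j\i   -3   -2   -1    0    1    2    3
  3         [2]   4    5    7   [6]
  2          4   [3]   5   [5]   7
  1          3    4   [4]   2    3
  0     0p   1    2   [2]   4    1    0p
 -1          2   [1]   3   [3]   5
 -2         [0]   2    3    5   [4]
```

**Figure 1.** Slots at a contact, up to an additive constant. Wire cells are bracketed. Wire $a$ is below wire $b$, and both run from left to right. The cells marked p belong to pacemakers that extend outwards in rows 0 and 1, between the diagonal arms.

Ten casing cells are assigned by the figure, and all others follow Rules A and B. None of the ten is needed as a cell $u'$. They are permanently driven as follows:

- The left pacemaker drives the chain $(-2,0),(-1,0),(-2,1),(-1,1)$.
- The right pacemaker drives the chain $(2,0),(1,1),(2,1),(1,0)$.
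- The Rule A cells $(-1,3)$ and $(-1,-2)$ drive $(0,3)$ and $(0,-2)$, respectively.

In the figure, a casing slot minus an adjacent wire slot always lies in $\{-3,-2,0,1,2\}$. None of these is $-1$ modulo $\kappa$, so both properties of the casing are preserved.

**Crossings.** These are used only for $\kappa\ge7$. A *clock* wire $c$ and a *data* wire $d$ cross as in Fig. 2, or in any rotated or reflected copy. The central cells are $c_0=(0,1)$, $c_1=(1,0)$, $d_0=(0,0)$ and $d_1=(1,1)$. We require

$$\tau(d_0)>\tau(c_1),\qquad \tau(d_0)-\tau(c_0)\equiv-3\pmod\kappa.\tag{4}$$

We also require that the anchor of $c$ is on, and that no contact lies between that anchor and the crossing.

```
 j\i   -1    0    1    2
  2    [4]   6    5   [4]
  1     6   [5]  [3]   6
  0     3   [2]  [6]   8
 -1    [1]   3    4   [7]
```

**Figure 2.** Slots at a crossing, up to an additive constant. The clock runs from upper left to lower right. The data wire runs from lower left to upper right.

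Each casing cell shown touches two consecutive cells of one wire, and follows Rule A for that wire, with two exceptions. The cell $(2,1)$ is driven by $(1,2)$, and the cell $(1,-1)$ is driven by $(0,-1)$. Outside the figure we use Rules A and B. This gives slot 7 at $(3,1)$ and slot 5 at $(1,-2)$.

A casing slot minus an adjacent wire slot now lies in $\{-3,-2,0,1,\dots,5\}$. For $\kappa\ge7$ none of these is $-1$, so again both properties of the casing hold.

**Lemma.** *Assign arbitrary states to all cells outside the wires, casings and pacemakers. Then anchors, casing cells and pacemaker cells never slip. Any other wire cell $w$ slips at most once, and only at time $\tau(w)$. It does slip exactly when its anchor is on and the path from the anchor to $w$, inclusive, contains no cell $b^*$ whose partner $a^*$ slips.*

*Proof.* Suppose that the description is correct before time $t$. Then anchors, casing cells and pacemaker cells are all driven at time $t$. A wire cell that has slipped is driven by its predecessor, which has also slipped. A wire cell whose predecessor has not slipped is also driven by that predecessor.

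It remains to consider an unslipped wire cell $w$ whose predecessor has slipped. Here $t\ge\tau(w)$. The predecessor has slot $\tau(w)$ and the successors have slot $\tau(w)+1$, so none of them drives $w$. Neither does the casing. Thus $w$ slips at time $\tau(w)$ unless it is driven across a contact or a crossing. We use the slots shown in the figures.

At a contact, $b^*$ still has slot 4 at time $\tau(a^*)$. It does not drive $a^*$, because $4\not\equiv1\pmod\kappa$. From time $\tau(b^*)$ onwards, $a^*$ has slot 3 if it has slipped and slot 2 otherwise. So $b^*$ is driven forever in the first case, and slips on time in the second.

At a crossing, $c_0$ and $c_1$ would need drivers with slots 4 and 5. At their due times the central data cells have slots 2 and 3, so both clock cells slip. Afterwards the clock cells have slots 6 and 7. The data cells would need drivers with slots 1 and 2, and these differ from 6 and 7 modulo every $\kappa\ge7$. Hence the crossing stops neither signal. ∎

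A slip thus travels along a wire at one cell per step, and a slip on $a$ stops a later slip on $b$.

## 4. Logical circuits and Turing machines in a homogeneous lattice

We first put circuits into a convenient planar form. A *box diagram* is a family of rectangles with integer corners and disjoint interiors. Its *links* are chosen points at which the top side of one box meets the bottom side of another, away from the corners. An input box has a prescribed value and no link from below. Any other box has the NOR of the values of the boxes linked to it from below.

Keep the bits of a computation in vertical tracks. Two stacked boxes copy a bit, and overhanging boxes move it sideways. A wide box can feed several others. A box of double height standing on two adjacent boxes computes their NOR while the other bits are being copied.

Adjacent bits can be exchanged by the planar crossover idea of Goldschlager [1977]. From the row $(p,q)$ form successively

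$$(p,r,q),\qquad \big(p,\mathrm{NOR}(p,r),\mathrm{NOR}(r,q),q\big),\qquad(p,e,q),$$

where $r=\mathrm{NOR}(p,q)$ and $e$ is the NOR of the two middle entries of the second row. Then $e=\mathrm{XNOR}(p,q)$. Applying the same construction to $(p,e)$ and to $(e,q)$ gives $(q,p)$.

So copying, duplication, exchange and NOR are each performed by a fixed block of boxes. By stacking such blocks, any Boolean circuit is converted in logarithmic space into a box diagram of polynomial size.

**From boxes to wires.** In each box draw one wire. It runs east along the bottom side, returns west at mid-height, runs east along the top side, and ends. At each link make a contact, with the lower wire as $a$ and the upper wire as $b$. The anchor of an input box is on or off according to the input bit, and all other anchors are on.

Each wire passes all its incoming links before any outgoing one. If (3) holds at all contacts, the Lemma and induction on height show that *the last cell of a wire slips exactly when its box has value 1*.

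**Timing.** Call the passage of a wire through a contact, crossing or fork a *visit*. Its due time is that of $a^*$, $b^*$, $c_0$, $d_0$ or the fork cell, as appropriate. Anchors and visits cut the wires into pieces.

Let $D$ bound the width and height of the diagram and the number of visits. Magnify the drawing by a factor $L$. Each piece can then be followed by a lattice path of length $O(DL)$ that obeys the rules of Sect. 3 and crosses a private square of side proportional to $L$.

Inside that square lay the path as a comb with $\Theta(L)$ teeth and bevelled corners. Each tooth has an adjustable height of up to $\Theta(L)$. Raising a tooth by one cell lengthens the piece by two. Shortening one bevel by a step, and extending the two adjoining runs, lengthens it by one. The piece can therefore be given any integer length between $C_1DL$ and $C_2L^2$, for positive constants $C_1,C_2$ depending only on $\kappa$.

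List the boxes by the height of their bottom sides, and list the visits within each box in their order along its wire. At every contact the visit of $a$ then precedes that of $b$. Let $Q$ be the least multiple of $\kappa$ exceeding $C_1DL+\kappa$. Give the $r$-th visit the due time $rQ$ if it plays the role $a$, and $rQ+2$ if it plays the role $b$.

Condition (3) holds. The required lengths of the pieces lie between $Q-\kappa$ and $DQ+\kappa$. They are all attainable when $L$ is a sufficiently large constant multiple of $D^2$. All coordinates, lengths and slots are polynomially bounded, and are obtained from the diagram by counting and arithmetic in logarithmic space.

Finally, put a NOT box on the output, and let $z$ be the last cell of its wire. This cell is resting at time $\tau(z)$. It is excited one step later exactly when it does not slip, that is, when the circuit outputs 1. Circuit evaluation is P-complete [Ladner, 1975], so we have proved the main result.

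**Theorem 2.** *Let $\kappa\ge4$. From any Boolean circuit and its input one can construct, in logarithmic space, states for a finite set of cells, a cell $z$ and a time $t$ in unary, such that $z$ is excited at time $t$ exactly when the circuit outputs 1. Each input bit affects only $\kappa+1$ initial states. The result does not depend on the initial states of the remaining cells of the plane. In particular, prediction for $U_\kappa$ is P-complete.*

**Unbounded computation.** Let $\kappa\ge7$, and let $G$ be a one-dimensional cellular automaton whose states are coded by groups of bits. One step of $G$ is performed by a fixed number of stages of our blocks, applied periodically along the row. The space-time diagram of $G$ is thus a horizontally periodic box diagram. It consists of a row 0 of input boxes, followed by identical rows $1,2,\dots$.

Private anchors would need longer delays in each successive row. We replace them by clocks. Divide the plane into vertical strips, one per horizontal period. In each strip draw a trunk that rises from an anchor in row 0, and set that anchor on. In each later row, let the trunk send a branch, through forks, to the start of every box wire that starts in that part of the strip. The box wire continues the branch.

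Draw these trees periodically, without self-intersections, inside their strips, and in general position with respect to the box wires. Each intersection with a box wire becomes a crossing in which the tree is the clock. No contact lies on a tree, as crossings require. The input boxes keep their own anchors.

Within a row, rank first the visits of the tree, in order of distance from its root. Then rank the visits of the box wires as before. Horizontal translates receive the same rank. Let $R$ bound the number of ranks in a row. Give a visit of rank $r$ in row $k$ the due time

$$(kR+r)Q+\delta.$$

Here $\delta=2$ for the role $b$, $\delta=\kappa-3$ for the role $d$, and $\delta=0$ otherwise.

Due times increase along every wire, and both (3) and (4) hold. The lengths of the pieces are bounded and, beyond row 0, do not depend on $k$. The comb construction therefore realizes them with one fixed magnification. Since $\kappa$ divides $Q$, the initial states repeat from row to row as well. Leave all other cells resting. By the Lemma, row $k$ delivers the $k$-th configuration of $G$ by time $(k+2)RQ$.

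**Theorem 3.** *Let $\kappa\ge7$. Every one-dimensional cellular automaton is simulated by $U_\kappa$ with linear time overhead. The initial configuration is resting below a horizontal strip and doubly periodic above it. The input is coded cell by cell inside the strip.*

In particular, let $G$ simulate a universal Turing machine, with one bit marking the halting state. For a finite input the strip is periodic apart from finitely many cells. The machine halts exactly when some cell in a fixed periodic subset of the upper half-plane ever waits. That question is therefore undecidable.

## 5. Limits of unlimited excitability while implementing computation

A contact works by opening a closed bond, and a bond can open only once. Equation (2) shows that no other design escapes this restriction: between openings, the evolution is linear in the max-plus algebra.

**Periods.** Consider a periodic orbit on a graph with $N$ vertices. The set of open bonds is constant along it, so (2) holds for all $t$. On each connected component of the graph of open bonds, (2) is multiplication by an irreducible max-plus matrix $A$.

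We use the cyclicity theorem [Baccelli et al., 1992, Sect. 3.7]. Let $\lambda$ be the maximum cycle mean of $A$, and call the union of the cycles of mean $\lambda$ the critical graph. For each strongly connected component of the critical graph take the greatest common divisor of its cycle lengths. Let $\sigma$ be the least common multiple of these numbers. The theorem states that, for all large $t$, the entries of $A^{t+\sigma}$ exceed those of $A^t$ by $\lambda\sigma$.

The increments $m_{t+1}-m_t$, and hence the states, therefore have period $\sigma$. The critical components are disjoint, and each divisor is at most the size of its component. So the period of the whole orbit divides the least common multiple of some positive integers with sum at most $N$. The largest such multiple is Landau's function [Landau, 1903],

$$g(N)=\exp\big((1+o(1))\sqrt{N\ln N}\big).$$

**Simulation.** An automaton is *intrinsically universal* if it simulates every cellular automaton of its dimension by blocks [Ollinger, 2009]. We allow a general form of simulation. A set of rectangular blocks is mapped onto the simulated states. A fixed number of steps, followed by a fixed translation, takes tilings by these blocks to such tilings and induces one simulated step. Short periods are a known obstruction to this kind of universality [Ríos-Wilson & Theyssier, 2022].

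Take an automaton that runs a binary counter along each row. It has orbits of period at least $2^n$ on tori with $O(n)$ cells. A simulation would lift such an orbit to an orbit of $U_\kappa$ on a torus with $N=O(n)$ cells. The translation has order at most $N$ on this torus. We would get $2^n\le Ng(N)$, which is false for large $n$.

**Long-term prediction.** Now let the time be written in binary, and consider a finite graph. Delete the currently closed bonds. By (2) and repeated squaring, the state of the resulting system at any given time is computable in polynomial time.

This system agrees with the true one up to and including the first time at which a deleted bond is open. Whether that happens before a given time is an NP question, so binary search with an NP oracle finds the first such time. Jump to it and repeat. There is at most one jump per bond, so the problem is in $\mathrm P^{\mathrm{NP}}$.

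**Finite seeds.** Enclose a seed in a rectangle whose rim is resting, and let $\pi$ send each cell to the nearest cell of the rectangle. All bonds between rim or exterior cells are open and have $q_0=0$. For two such neighbours, (1) gives $m_t(u')\le m_{t+1}(u)$.

We claim that $m_t(u)\le m_t(\pi u)$ for every exterior cell $u$. In the induction step we need only consider the case where a neighbour $u'$ excites $u$ at time $t+1$. Since $\pi u'$ and $\pi u$ are equal or adjacent,

$$m_{t+1}(u)=m_t(u')\le m_t(\pi u')\le m_{t+1}(\pi u).$$

Now suppose that an exterior cell $u$ excites a rim cell $v$ at time $t+1$. Then $m_t(\pi u)\ge m_t(u)=m_t(v)+1$. By (1), the rim cell $\pi u$ excites $v$ as well. Deleting the exterior therefore changes nothing inside the rectangle, and the results for finite graphs apply.

**Theorem 4.** *For every $\kappa\ge3$, periodic orbits on graphs with $N$ vertices have period at most $g(N)$, and $U_\kappa$ is not intrinsically universal. In the evolution of a seed, the history of each cell is eventually periodic. Prediction with the time in binary is in $\mathrm P^{\mathrm{NP}}$, so it is not PSPACE-hard unless $\mathrm{PSPACE}=\mathrm P^{\mathrm{NP}}$.*

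## 6. Discussions

The proposal of [Adamatzky, De Lacy Costello & Shirakawa, 2007] joins two statements. The first is that unlimited excitability excludes travelling localizations, and for $U_\kappa$ this is correct. The second is that it excludes universal computation. This holds, in the sense of Theorem 1, for a three-state lattice such as those authors considered. It fails as soon as a second refractory state is added.

Our computers are not collision-based. Their layout is written in the initial phases of a homogeneous medium, and the medium maintains it without any external constraint. What they consume is a stock of closed bonds. This separates them from the Game of Life, whose births are limited from above and which is intrinsically universal [Durand & Róka, 1999]. Table 1 summarizes the results.

| Characteristic | $\kappa=3$ | $\kappa=4,5,6$ | $\kappa\ge7$ |
|---|---|---|---|
| Travelling localizations | − | − | − |
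| P-complete prediction | −* | + | + |
| Linear-time simulation of all one-dimensional automata on a periodic background | −* | ? | + |
| Intrinsic universality | − | − | − |

**Table 1.** Computational abilities of $U_\kappa$. An asterisk means "unless NL = P".

The question mark remains open, as does P-completeness for the four-cell neighbourhood. Our results concern the lattice model only. Whether phase slips can play the same role in a fully excitable Belousov-Zhabotinsky medium is a question for further work.
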